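# Group elements that are products of $p$-th powers of units

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite $p$-group and let $V$ be the group of normalized units of its group algebra over the field with $p$ elements. A question going back to D. L. Johnson asks whether $G\cap V^p=G^p$. We show that the answer is negative: for every prime $p>100$ there is a two-generator counterexample of exponent $p$. The reason is that, for a $d$-generator group $G$ of odd exponent $p$, the quotient $V/V^p$ has nilpotency class at most $(d+2)p^4$. For every prime $p$, the analogous equality fails for all sufficiently large powers of $p$.

## Introduction

Let $K$ be the field with $p$ elements, $G$ a finite $p$-group and $\Delta$ the augmentation ideal of $KG$. The normalized units form the finite $p$-group
$$V=V(KG)=1+\Delta .$$
For any group $H$, let $H^q$ be the subgroup generated by the $q$-th powers of its elements.

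A basic question about the position of $G$ in $V$, going back to D. L. Johnson [10], is whether
$$G\cap V^p=G^p \tag{1}$$
always holds. The equality is automatic if $G$ has a normal complement in $V$. It was proved for certain groups with commutator subgroup of order $p$ by Zs. Balogh and A. Bovdi [2] and, more recently, by Y. Wang and H. Liu [16]. To our knowledge no counterexample has been given. In this paper we show that (1) is false in general.

There is a parallel with a device of V. Bovdi and M. Dokuchaev [4, Section 3]. They split the square of a unit into a combination of squares of group elements and a remainder in the commutator subspace, and they treat the two parts separately. For any $p$ the splitting reads
$$\Bigl(\sum\alpha_g g\Bigr)^p=\sum\alpha_g^pg^p+w,$$
where $w$ is a combination of symmetrized products of group elements. If $G$ has exponent $p$, the first sum is a scalar, so $V^p$ is built from the remainders alone. In [4] the point is to decide when the remainder vanishes. Here we show that the remainders are abundant enough to account for all commutators of large degree.

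How large the degree must be is governed by a theorem of M. Domokos [6] on nil algebras, and the bound is polynomial in $p$. On the other hand, S. I. Adian and N. N. Repin [1] showed that the class of a finite two-generator group of exponent $p$ can be exponential in $p$. We prove a version of their bound with explicit constants in order to obtain an explicit range of primes.

We write $(u,v)=u^{-1}v^{-1}uv$ for group commutators and $[a,b]=ab-ba$ for ring commutators. The $n$-th term of the lower central series of $H$ is $\gamma_n(H)$.

The main result is as follows.

**Theorem.** *Let $K$ be the field with $p$ elements.*

*(i) If $p$ is odd and $G$ is a finite $d$-generator group of exponent $p$, then $V(KG)/V(KG)^p$ has nilpotency class at most $(d+2)p^4$.*

*(ii) If $p>100$, there is a finite two-generator group $G$ of exponent $p$ and class $c=4p^4+1$ such that $\gamma_c(G)\subseteq V(KG)^p$. In particular,*
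$$G\cap V(KG)^p\ne 1=G^p .$$

*(iii) There is an absolute constant $q_0$ with the following property. For every prime $p$ and every power $q\ge q_0$ of $p$, some finite two-generator $p$-group $G$ satisfies $G\cap V(KG)^q\neq1=G^q$.*

The groups in (ii) and (iii) remain counterexamples over every field of characteristic $p$, since enlarging the field only enlarges the unit group. For $p\le3$ the equality (1) is always true, by Lemma 1 below. We do not decide it for the primes $5\le p\le 97$.

Throughout, $q$ is a power of $p$. Let $A=\bigoplus_{n\ge0}A_n$ be the free associative $K$-algebra with $1$ on $X_1,\dots,X_d$. Let $L=\bigoplus_{n\ge 1} L_n$ be the free Lie algebra generated in $A$ by the $X_i$. For subspaces $S,T$ of $A$, the span of all $[a,b]$ with $a\in S$ and $b\in T$ is denoted by $[S,T]$. Put
$$s(a_1,\dots,a_q)=\sum_{\sigma\in S_q}a_{\sigma(1)}\cdots a_{\sigma(q)} .$$
We use three graded subspaces of $A$:

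- $U$ is the span of all $s(a_1,\dots,a_q)$ with $a_i\in A$;
- $I$ is the ideal generated by $U$;
- $J$ is the ideal generated by all $s(\ell_1,\dots,\ell_q)$ and all $\ell^{\,q}$, where $\ell,\ell_1,\dots,\ell_q$ are homogeneous elements of $L$.

Since $q=0$ in $K$, the value of $s$ is zero if one argument is $1$. Hence $U$ is spanned by the values of $s$ on nonempty words.

Let $\widehat A$ be the algebra of formal power series in the $X_i$, and let $\mathfrak m$ be the ideal of series without constant term. Put $\mathcal V=1+\mathfrak m$. The elements $1+X_i$ generate a free subgroup $F$ of $\mathcal V$.

It is convenient to say that $a\in A_n$, $n\ge1$, *leads* $u\in\mathcal V$ if
$$u\equiv1+a \pmod{\mathfrak m^{n+1}}.$$
For a subgroup $H$ of $\mathcal V$, the elements of $A_n$ that lead some element of $H$ form a subspace. The sum of these subspaces over all $n$ is denoted by $\operatorname{gr}H$.

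If $a$ leads $u$ and $b$ leads $v$, then $[a,b]$ leads $(u,v)$. Consequently $\gamma_n(\mathcal V)\subseteq 1+\mathfrak m^n$, and every element of $L_n$ leads an element of $\gamma_n(F)$. For the standard facts on $F$, $L$ and basic commutators we refer to [11, Chapter 5].

## 1. Preliminary results

The first lemma is elementary, and we claim no novelty for it. It shows that a counterexample to (1) must have class greater than $p$.

**Lemma 1.** *Every finite $p$-group $G$ satisfies $G\cap V^p\subseteq G^p\gamma_{p+1}(G)$. In particular, (1) holds if $p\le3$ or if $G$ is metabelian.*

*Proof.* Passing to $G/G^p$, we may assume that $G^p=1$. Every $x\in\Delta$ is congruent modulo $\Delta^2$ to $g-1$ for some $g\in G$. Therefore
$$(1+x)^p=1+x^p\equiv1+(g-1)^p=1\pmod{\Delta^{p+1}}.$$
By Jennings' theorem [9], $G\cap(1+\Delta^{p+1})=\gamma_{p+1}(G)$, which gives the inclusion. Finally, a finite group of exponent $p$ has class at most $p$ if $p\le3$ (see [14]) or if it is metabelian [12]. $\square$

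The next lemma is the central step. It allows us to pass from the subspace $U$ to the ideal that it generates. Its use of the identity
$$[ab,c]+[bc,a]+[ca,b]=0 \tag{2}$$
is in the spirit of Herstein's work on Lie ideals [8].

**Lemma 2.** $\;[I,A]\subseteq[U,A]+[J,A]$.

*Proof.* By (2) we have $[y,ab]=[by,a]+[ya,b]$. Induction on the length of a word gives
$$[Y,A]=\sum_{i=1}^d[Y,X_i]\qquad\text{for every ideal $Y$ of $A$.}\tag{3}$$

For $0\le k\le q$, let $U_k$ be the span of those $s(a_1,\dots,a_q)$ in which $a_1,\dots,a_k\in L$. Taking the commutator with $X_i$ is a derivation of $A$ that preserves $L$, so $[U_k,X_i]\subseteq U_k$. Hence $I_k=AU_k$ is a two-sided ideal. Since $I_0=I$ and $I_q\subseteq J$, it is enough to prove that
$$[I_k,A]\subseteq[U,A]+[I_{k+1},A]\qquad(0\le k<q).\tag{4}$$

Take any $a_0,a_1,\dots,a_q\in A$. Let $t_j\in U$ be the value of $s$ on the $q$ elements that remain when $a_j$ is omitted. Let $P$ be the sum of the products of $a_0,\dots,a_q$ in all $(q+1)!$ orders.

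Fix $j$. The terms of $P$ that end in $a_j$ add up to $t_ja_j$. In every other term, $a_j$ is immediately followed by some $a_h$. The terms with a given $h$ add up to the value of $s$ on $a_ja_h$ and the remaining $q-1$ elements. Thus $P-t_ja_j\in U$ for every $j$, and so
$$t_0a_0-t_qa_q\in U .$$

For $b\in A$, the identity (2) gives
$$[bt_j,a_j]=-[t_ja_j,b]-[a_jb,t_j],$$
and the last commutator lies in $[U,A]$. It follows that
$$[bt_0,a_0]\equiv[bt_q,a_q]\pmod{[U,A]}.\tag{5}$$

Now let $a_1,\dots,a_k\in L$ and $a_0=X_i$. By (3), the left-hand sides of (5) span $[I_k,A]$. Moreover, $t_q=s(a_0,\dots,a_{q-1})$ belongs to $U_{k+1}$. This proves (4). $\square$

We need two published bounds. The first rests on work of Zubkov and of Derksen and Makam [5].

**(A)** (Domokos [6].) *Let $B$ be an associative algebra without $1$ over an infinite field. If $B$ is generated by $d$ elements and $x^n=0$ for all $x\in B$, then every product of $(d+2)n^4$ elements of $B$ is zero.*

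The second is used only for part (iii) of the Theorem. Write $w\succ w'$ if the words $w,w'$ differ in some position common to both, and $w$ has the larger letter in the first such position. A word is *$q$-divisible* if it contains a subword $w_1\cdots w_q$ with $w_1\succ\dots\succ w_q$.

**(B)** (Belov and Kharitonov [3].) *There is an absolute constant $C$ such that, for $q\ge2$, every word in $d$ letters of length at least $d\,q^{C\log q}$ is $q$-divisible or contains the $(q+1)$-st power of a nonempty word.*

**Lemma 3.** *There is an integer $N$ such that $A_n\subseteq I+J$ for all $n\ge N$. The least such integer $N(d,q)$ satisfies*
$$N(d,p)\le(d+2)p^4\quad\text{for odd }p,\qquad N(d,q)\le\lceil d\,q^{C\log q}\rceil\quad\text{for all }q.$$

*Proof.* First let $q=p$ be odd. Let $B$ be the algebra obtained from $A/(I+J)$ by extending scalars to the algebraic closure of $K$. The multilinear polynomial $s$ vanishes identically on $B$. We claim that $\tau(a)=a^p$ is a ring endomorphism of $B$.

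Let $a,b\in B$ and $0<i<p$. The sum of all words with $i$ letters $a$ and $p-i$ letters $b$ is a value of $s$ divided by $i!\,(p-i)!$, so it is zero. Hence $\tau$ is additive. The case $i=p-1$ gives
$$\sum_{j=0}^{p-1}a^jba^{p-1-j}=0 .$$
Taking the commutator with $a$, we obtain $[a^p,b]=0$. Thus the values of $\tau$ are central.

Put $z=\tau(ab)-\tau(ba)$. From $b(ab)^p=(ba)^pb$ we get $zb=0$. By additivity, $z$ does not change when $b$ is replaced by $1+b$. So $z(1+b)=0$ as well, and $z=0$. Expanding both sides of $\tau((a+b)^2)=\tau(a+b)^2$ now gives $2\tau(ab)=2\tau(a)\tau(b)$, which proves the claim.

Since $X_i^p\in J$, the endomorphism $\tau$ vanishes on the ideal of $B$ generated by the $X_i$. Applying (A) to this ideal, we obtain the first bound.

Now let $q$ be arbitrary, and let $w$ be a word of length at least $d\,q^{C\log q}$. It suffices to show that $w$ is congruent modulo $I+J$ to a linear combination of lexicographically smaller words of the same length. By (B) there are two cases.

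Case 1. Let $w=w'w_1\cdots w_qw''$ with $w_1\succ\dots\succ w_q$. Then $w$ is the largest word in the element $w's(w_1,\dots,w_q)w''$ of $I$, and its coefficient is $1$.

Case 2. Let $w$ contain a $(q+1)$-st power. Then $w=w'v^qw''$, where $v$ is not a proper power and is the largest of its cyclic rotations. Such a word $v$ is the largest word of some homogeneous $\ell\in L$, with coefficient $1$ (see [13, Theorem 5.1], with the order reversed). So $w$ is the largest word in the element $w'\ell^{\,q}w''$ of $J$, again with coefficient $1$. $\square$

The remaining two lemmas connect $A$ with the group $\mathcal V$.

**Lemma 4.** *Let $\mathcal V'$ be the commutator subgroup of $\mathcal V$. Then $\operatorname{gr}\mathcal V'\subseteq[A,A]$.*

*Proof.* Let $a\in A_n$ lead $u\in\mathcal V'$. Words that are cyclic rotations of each other are congruent modulo $[A,A]$. So it is enough to prove that, for each word $w$ of length $n$, the coefficients in $a$ of the distinct rotations of $w$ have sum zero.

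Write $w=v^k$, where $v=X_{i_1}\cdots X_{i_m}$ is not a proper power. Define a continuous homomorphism $\varphi\colon\widehat A\to M_m(K[[t]])$ by
$$\varphi(X_i)=t\sum_{r:\ i_r=i}E_{r,r+1},$$
where the $E_{r,r+1}$ are matrix units with indices taken modulo $m$.

The $m$ rotations of $v$ are distinct. Hence the image of a word of length $n$ has trace $t^n$ if the word is a rotation of $w$, and trace $0$ otherwise. Since $u$ is a product of commutators,
$$1=\det\varphi(u)\equiv1+\operatorname{tr}\varphi(a)\pmod{t^{n+1}}.$$
Thus $\operatorname{tr}\varphi(a)=0$, which is the required equality. $\square$

The proof of the next lemma is the classical linearization of the exponent law; compare [14].

**Lemma 5.** *We have $U\subseteq\operatorname{gr}\mathcal V^q$. The defining generators of $J$ lie in $\operatorname{gr}F^q$.*

*Proof.* Work in the power series algebra on new noncommuting variables $Y_1,\dots,Y_q$. Let $\delta_i$ be the endomorphism that sends $Y_i$ to $0$ and fixes the other variables. Put
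$$u_0=\bigl((1+Y_1)\cdots(1+Y_q)\bigr)^q,\qquad u_i=u_{i-1}\,\delta_i(u_{i-1})^{-1}\quad(1\le i\le q).$$
Each $u_i$ is a product of $q$-th powers of elements of the group generated by $1+Y_1,\dots,1+Y_q$.

The $\delta_i$ are commuting idempotent maps, so $\delta_j(u_i)=1$ for $j\le i$. Hence every word occurring in $u_q-1$ contains all the variables.

The lowest term of $u_0-1$ is $(Y_1+\dots+Y_q)^q$. In degree $q$, the $i$-th step deletes exactly the words that do not contain $Y_i$. Therefore
$$u_q=1+s(Y_1,\dots,Y_q)+(\text{terms of length}>q\text{ containing every }Y_i).$$

Suppose that $a_i$ leads $h_i\in\mathcal V$ for $i=1,\dots,q$. Substituting $h_i-1$ for $Y_i$ in $u_q$, we obtain an element of $\langle h_1,\dots,h_q\rangle^q$ that is led by $s(a_1,\dots,a_q)$. Taking $h_i=1+a_i$ proves the first assertion.

If the $a_i$ are homogeneous elements of $L$, the $h_i$ can be chosen in $F$, so $s(a_1,\dots,a_q)\in\operatorname{gr}F^q$. Finally, if $\ell$ leads $h\in F$, then $\ell^{\,q}$ leads $h^q=1+(h-1)^q$. $\square$

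## 2. Proof of part (i) of the theorem

We prove a stronger statement, valid for all $q$. Let $G=\langle g_1,\dots,g_d\rangle$ be a finite group with $G^q=1$. Put $V=V(KG)$ and $N=N(d,q)$. We shall show that
$$\gamma_{N+1}(V)\subseteq(V^q,V)\subseteq V^q.\tag{6}$$
By Lemma 3, this contains part (i). The second inclusion holds because $V^q$ is normal in $V$.

The ideal $\Delta$ is nilpotent. Hence $X_i\mapsto g_i-1$ defines a surjective homomorphism $\pi\colon\widehat A\to KG$, and $\pi(\mathfrak m^n)=0$ for large $n$. It maps $\mathcal V$ onto $V$ and $F$ onto $G$. Put
$$\mathcal W=1+\ker\pi\subseteq\mathcal V,\qquad \mathcal Y=(\mathcal V^q\mathcal W,\ \mathcal V).$$
Then $\mathcal Y\subseteq\mathcal V'$ and $\pi(\mathcal Y)=(V^q,V)$.

Since $\ker\pi$ is an ideal of $\widehat A$, the space $\operatorname{gr}\mathcal W$ is an ideal of $A$. Since $G^q=1$, we have $F^q\subseteq\mathcal W$. Lemma 5 therefore gives
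$$U\subseteq\operatorname{gr}\mathcal V^q,\qquad J\subseteq\operatorname{gr}\mathcal W .$$
Every homogeneous $b$ of positive degree leads $1+b$. Taking commutators, we get $[U,A]+[J,A]\subseteq\operatorname{gr}\mathcal Y$.

Let $n\ge N+1$. Using (3), Lemma 3 and Lemma 2 in turn, we obtain
$$[A,A]\cap A_n=\sum_{i=1}^d[A_{n-1},X_i]\subseteq[I+J,A]\subseteq[U,A]+[J,A]\subseteq\operatorname{gr}\mathcal Y.\tag{7}$$

Now let $u\in\mathcal V'\cap(1+\mathfrak m^n)$, and let $a$ be its component of degree $n$. By Lemma 4, $a\in[A,A]$. By (7), $a$ leads some $y\in\mathcal Y$. Then
$$y^{-1}u\in\mathcal V'\cap(1+\mathfrak m^{n+1}).$$
Repeating this step, we find that
$$\gamma_{N+1}(\mathcal V)\subseteq\mathcal V'\cap(1+\mathfrak m^{N+1})\subseteq\mathcal Y\,(1+\mathfrak m^n)\qquad\text{for every }n.$$
Choose $n$ with $\pi(\mathfrak m^n)=0$ and apply $\pi$. This gives (6). $\square$

## 3. Proof of parts (ii) and (iii) of the theorem

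From now on $d=2$. In view of (6), we need finite groups with $G^q=1$ whose class exceeds $N(2,q)$. They are supplied by the Golod–Shafarevich inequality, in the form due to Vinberg.

**(C)** ([15]; see also [7].) *Let $\mathfrak a$ be the closed ideal of $\widehat A$ generated by finitely many nonzero elements $\rho\in\mathfrak m$. Let $\operatorname{ord}\rho$ be the least degree occurring in $\rho$, and put*
$$r(t)=\sum_\rho t^{\operatorname{ord}\rho},\qquad H(t)=\sum_{n\ge0}\dim\frac{\mathfrak m^n+\mathfrak a}{\mathfrak m^{n+1}+\mathfrak a}\;t^n .$$
*Then, coefficient by coefficient,*
$$\frac{(1-2t+r(t))H(t)}{1-t}\ge\frac1{1-t}.$$

**Lemma 6.** *Let $c\ge3$ be an integer with $2q^2c^3<2^q$. Then there is a finite two-generator $p$-group $G$ of class exactly $c$ with $G^q=1$.*

*Proof.* Let $b_1,\dots,b_m$ be the basic commutators in $F$ of weight at most $c$, in their standard order. Let $w_i$ be the weight of $b_i$. The number of basic commutators of weight $n$ is $l_n=\dim L_n$, and $\sum_{e\mid n}e\,l_e=2^n$. In particular,
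$$l_1=2,\qquad n\,l_n\le2^n-2\quad(n\ge2).\tag{8}$$

Let $\Lambda=\{0,\dots,q-1\}^m$. For $a\in\Lambda$ put $g(a)=b_1^{a_1}\cdots b_m^{a_m}$. Let $R$ be the normal closure in $F$ of the elements $g(a)^q$, and let
$$G=F/R\,\gamma_{c+1}(F).$$
Since $b_i^q\in R$, every element of $G$ is the image of some $g(a)$. So $G$ is finite, $G^q=1$, and $G$ has class at most $c$.

Suppose that the class is less than $c$. Then $\gamma_c(F)\subseteq R\,\gamma_{c+1}(F)$, so every nilpotent quotient of $F/R$ has class less than $c$. Let $\mathfrak a$ be the closed ideal of $\widehat A$ generated by the elements
$$f(a)=g(a)^q-1=(g(a)-1)^q,\qquad a\in\Lambda .$$
We estimate the two series in (C) at $t=1/2$.

*The series $H$.* The image of $F$ in $\widehat A/(\mathfrak a+\mathfrak m^{n+1})$ is a nilpotent quotient of $F/R$. For $n\ge c$ it follows that $\gamma_n(F)\subseteq1+\mathfrak a+\mathfrak m^{n+1}$, and hence $L_n\subseteq\mathfrak a+\mathfrak m^{n+1}$.

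Thus the graded algebra associated with $\widehat A/\mathfrak a$ is a quotient of the universal enveloping algebra of $L/\bigoplus_{n\ge c}L_n$. By the Poincaré–Birkhoff–Witt theorem, $H(t)$ converges for $|t|<1$, and
$$H(1/2)\le4\prod_{n=2}^c(1-2^{-n})^{-l_n}.\tag{9}$$

*The series $r$.* We replace the generators $f(a)$ by their finite differences. For $j\in\Lambda$ put
$$\rho_j=\sum_{0\le a\le j}\ \prod_{i=1}^m(-1)^{j_i-a_i}\binom{j_i}{a_i}\ f(a),$$
where $a\le j$ is meant componentwise. By binomial inversion, the $\rho_j$ and the $f(a)$ span the same subspace. So the nonzero $\rho_j$ generate $\mathfrak a$.

Put $y_i=b_i-1\in\mathfrak m^{w_i}$. Expand
$$\Bigl((1+y_1)^{a_1}\cdots(1+y_m)^{a_m}-1\Bigr)^q$$
over the integers, treating the $y_i$ as noncommuting symbols. Consider a word that contains $y_i$ exactly $e_i$ times for each $i$. Its coefficient is a polynomial function of $a$, of degree at most $e_i$ in $a_i$, and this coefficient is zero if $\sum e_i<q$.

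Such a word can therefore contribute to $\rho_j$ only if $\sum e_i\ge q$ and $e_i\ge j_i$ for all $i$. Since $\sum e_iw_i=\sum e_i+\sum e_i(w_i-1)$, we obtain
$$\operatorname{ord}\rho_j\ge q+\sum_{i=1}^mj_i(w_i-1).$$
Now sum $2^{-\operatorname{ord}\rho_j}$ over $j\in\Lambda$. Each of the two basic commutators of weight $1$ contributes a factor $q$, and each of the others contributes a partial geometric series. This gives
$$r(1/2)\le2^{-q}q^2\prod_{n=2}^c(1-2^{1-n})^{-l_n}.\tag{10}$$

*The contradiction.* For $z>1$ we have $-\log(1-1/z)\le1/(z-1)$. Together with (8), this shows that for $n\ge2$
$$-l_n\log(1-2^{-n})\le\frac1n,\qquad -l_n\log(1-2^{1-n})\le\frac2n .$$
By convexity of $1/x$,
$$\sum_{n=2}^c\frac1n\le\int_{3/2}^{c+1/2}\frac{dx}x=\log\frac{2c+1}3 .$$
Multiplying (9) and (10) and using $c\ge3$, we get
$$r(1/2)H(1/2)\le4q^2\,2^{-q}\Bigl(\frac{2c+1}3\Bigr)^3\le2q^2c^3\,2^{-q}<1 .$$
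But (C), evaluated at $t=1/2$, says that $r(1/2)H(1/2)\ge1$. Hence $G$ has class $c$. $\square$

To prove (ii), let $p\ge101$ and $c=4p^4+1$. Then $2p^2c^3<130\,p^{14}$. We have
$$130\cdot101^{14}<1.5\cdot10^{30}<2^{101},$$
and the function $x^{14}/2^x$ decreases for $x\ge21$. Hence $2p^2c^3<2^p$.

By Lemma 6 there is a finite two-generator group $G$ of exponent $p$ and class $c$. By Lemma 3, $c\ge N(2,p)+1$. Therefore (6) gives
$$1\ne\gamma_c(G)\subseteq G\cap\gamma_c\bigl(V(KG)\bigr)\subseteq G\cap V(KG)^p,$$
while $G^p=1$.

To prove (iii), put $c=\lceil2q^{C\log q}\rceil+1$. Then $\log(2q^2c^3)=O((\log q)^2)$. So there is an absolute constant $q_0$ such that $c\ge3$ and $2q^2c^3<2^q$ whenever $q\ge q_0$.

For such $q$, let $G$ be the group given by Lemma 6. Since $c\ge N(2,q)+1$, the inclusion (6) yields
$$1\ne\gamma_c(G)\subseteq G\cap V(KG)^q,$$
while $G^q=1$. The Theorem is proved. $\square$
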